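\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lem}{Lemma}
\newcommand{\E}{\mathscr E}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\LS}{\mathrm{LS}}

\title{\bf Functional Inequalities for Particle Systems\\ by Freezing the Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"ockner and Wang proved that a reaction-diffusion system of finitely many particles on a Polish space satisfies a Poincar\'e or weak Poincar\'e inequality exactly when the Markov chain counting its particles does, whereas stronger inequalities also depend on the motion of the particles. We give a short proof. Once a single infinite sequence of positions is sampled and frozen, the reaction form becomes an average of copies of the form of the counting chain. The Poincar\'e and weak Poincar\'e inequalities then follow together, with the original constants, from a one-line variance estimate. The same representation gives the log-Sobolev type results, and it gives the super Poincar\'e criterion without the spectral gap assumption made before. Two examples show that the constant in the gap estimate is optimal and that consistency of the reference measures is needed.
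\end{abstract}

\section{Introduction}

This note concerns finite systems of particles that are born, die and move in a Polish space $E$. R\"ockner and Wang \cite{RW} determined which Poincar\'e-Sobolev type inequalities hold for the Dirichlet form of such a system. Our purpose is to reach their results by a simpler argument. We first recall the model.

The number of particles is a Markov chain on $\Z_+$ with a regular $Q$-matrix $(q_{nm})$, so that $q_n:=\sum_{m\ne n}q_{nm}<\infty$. It is reversible for a probability measure $\varrho$:
\[
\varrho_n>0,\qquad \varrho_nq_{nm}=\varrho_mq_{mn},\qquad n,m\ge0.
\]
Writing the argument of a quadratic form only once, its Dirichlet form is
\[
\E_Q(f):=\sum_{n<m}\varrho_nq_{nm}\big(f(m)-f(n)\big)^2 .
\]
Positions are described by symmetric probability measures $\mu^{(n)}$ on $E^n$. When $n$ particles located at $x\in E^n$ produce $m-n$ new ones, the latter have a distribution $\mu_n^{(m)}(x,dy)$ on $E^{m-n}$ such that
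\begin{equation}\label{dis}
\mu^{(m)}(dx,dy)=\mu^{(n)}(dx)\,\mu_n^{(m)}(x,dy).
\end{equation}

The state space $\Gamma_0$ consists of the finite sums of Dirac measures on $E$, including the empty sum $0$. For a function $F$ on $\Gamma_0$ put $F^{(n)}(x):=F(\delta_{x_1}+\dots+\delta_{x_n})$. We regard $E^0$ as a single point, so $F^{(0)}=F(0)$. The reversible measure and the reaction form are given by $\pi(F):=\sum_{n\ge0}\varrho_n\mu^{(n)}(F^{(n)})$ and
\begin{equation}\label{ER}
\E_R(F):=\sum_{n<m}\varrho_nq_{nm}\int_{E^m}\big(F^{(m)}(x,y)-F^{(n)}(x)\big)^2\mu^{(m)}(dx,dy).
\end{equation}
The motion is specified by conservative symmetric Dirichlet forms $\E_0^{(n)}$ on $L^2(\mu^{(n)})$, with $\E_0^{(0)}:=0$. The diffusion form and the reaction-diffusion form are
\[
\E_0(F):=\sum_{n\ge0}\varrho_n\E_0^{(n)}(F^{(n)}),\qquad \E:=\E_R+\E_0 .
\]
The domain of each form consists of the $L^2$ functions on which it is defined and finite. All inequalities below are understood on these domains.

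Spatial birth-death processes were introduced by Preston \cite{P}. Functional inequalities for them are proved in \cite{Wu} for Poisson measures and in \cite{D} for mixed Poisson measures. For the present model the main theorem is \cite[Theorem 3.1]{RW}. It states that
\[
\gap(\E_Q)\ge\gap(\E_R)\ge\varrho_0\gap(\E_Q),
\]
that the weak Poincar\'e inequalities for $\E_R$ and $\E_Q$ are equivalent, and that $\E_R$ has no super Poincar\'e inequality when $\mu^{(1)}$ has infinite support. We know of no proof other than the original one. There the inequality for $\E_Q$ is applied to the sequence of norms $\|F^{(n)}\|_{L^2(\mu^{(n)})}$, whose energy is controlled by the triangle inequality. Taking norms destroys centring, so the gap estimate passes through the eigenvalue of the chain killed at $0$, and the weak inequality needs a second computation.

We apply the inequality for $\E_Q$ to the values of $F$ itself, along one random sequence of positions. The energy comparison then becomes an identity (Proposition \ref{P}), no auxiliary eigenvalue appears, and both inequalities follow from the single line \eqref{key}. The whole proof of the main theorem is contained in Sections 2 and 3. Besides Kolmogorov's extension theorem, it quotes only the classical gap criterion for birth-death chains on $\Z_+$, which \cite{RW} also quotes and which serves only to make one special case explicit.

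In Section 4 we derive the results of \cite[Section 4]{RW} on $\E$ from the same identity. The largest saving there is for the super Poincar\'e inequality. The original proof converts it into a Sobolev type inequality, invokes \cite[Theorem 1.1]{W05} to obtain a $\phi$-variance inequality, and returns by interpolation; this requires independent particles with a spectral gap. We simply cut off large particle numbers. No gap is needed, and interacting particles are covered as well. Section 5 contains two examples.

Several ingredients are borrowed. The subtraction of $F(0)$ and the test functions of Section 2 come from \cite{RW}. Writing a point process as $\sum_{i\le N}\delta_{X_i}$ is the classical mixed binomial construction \cite{LP}. It is the setting of the transport inequalities in \cite{GHP}, and functional inequalities are transferred along another random series in \cite{ACDH}. Averaging over random paths is also the principle of the flow method for Markov chains \cite{S}.

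\section{The Dirichlet forms}

Integrating out $y$ in \eqref{dis} shows that $\mu^{(n)}$ is a marginal of $\mu^{(m)}$. By Kolmogorov's theorem there is a random sequence $X=(X_1,X_2,\dots)$ such that $(X_1,\dots,X_n)$ has law $\mu^{(n)}$ for every $n$. Freezing $X$ turns a function $F$ on $\Gamma_0$ into a function on $\Z_+$:
\[
F_X(n):=F(\delta_{X_1}+\dots+\delta_{X_n}),\qquad F_X(0)=F(0).
\]

\begin{prp}\label{P}
For measurable $F$, nonnegative or integrable in the first formula,
\begin{equation}\label{rep}
\pi(F)=\EE\,\varrho(F_X),\qquad \E_R(F)=\EE\,\E_Q(F_X).
\end{equation}
\end{prp}

\begin{proof}
We have $\mu^{(n)}(F^{(n)})=\EE F_X(n)$, and the integral in \eqref{ER} equals $\EE(F_X(m)-F_X(n))^2$. Exchange the sums with $\EE$.
\end{proof}

In particular, $F_X$ lies almost surely in the domain of $\E_Q$ when $F$ lies in that of $\E_R$. Since every $\varrho_n$ is positive, we also have $\|F_X\|_\infty\le\|F\|_\infty$ almost surely. Two kinds of test functions will be used.

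\medskip\noindent
{\bf (a)} If $F(\gamma)=f(\gamma(E))$, then $F_X=f$ and $\E(F)=\E_R(F)=\E_Q(f)$, and $F$ has under $\pi$ the law of $f$ under $\varrho$. Hence each inequality considered below passes from $\E_R$ or $\E$ to $\E_Q$ with the same constants.

\medskip\noindent
{\bf (b)} If $F^{(n)}=h$ and $F^{(m)}=0$ for $m\ne n$, then $F_X=h(X_1,\dots,X_n)1_{\{n\}}$. As $\E_Q(1_{\{n\}})=\varrho_nq_n$, we get
\[
\pi(|F|^p)=\varrho_n\mu^{(n)}(|h|^p),\quad
\E_R(F)=\varrho_nq_n\mu^{(n)}(h^2),\quad
\E_0(F)=\varrho_n\E_0^{(n)}(h).
\]

\paragraph{Remark 2.1.}
Hypothesis $(H_2)$ of \cite{RW} asks only that $\mu^{(n)}$ be equivalent to a marginal of $\mu^{(m)}$. However, \eqref{dis} is displayed there as part of the model, with $\mu_n^{(m)}$ the distribution of the new particles, and its total mass one is used in the proofs of Proposition 2.1 and Theorem 3.1 of that paper. So \eqref{dis} is not an additional restriction, and Example 5.2 shows that the theorem is false without it. We do not use the absolute continuity hypothesis $(H_3)$ of \cite{RW}.

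\section{Poincar\'e and weak Poincar\'e inequalities for the reaction form}

For a form $\mathscr A$ on $L^2(P)$, let $\gap(\mathscr A)$ be the largest $\lambda$ such that $\lambda\Var_P\le\mathscr A$. Given $\alpha,\beta:(0,\infty)\to(0,\infty)$, the weak Poincar\'e inequality with rate $\alpha$ \cite{RW01} is
\[
P(f^2)\le\alpha(r)\mathscr A(f)+r\|f\|_\infty^2,\qquad r>0,\ P(f)=0,
\]
and the super Poincar\'e inequality with rate $\beta$ \cite{W00} is
\[
P(f^2)\le r\mathscr A(f)+\beta(r)P(|f|)^2,\qquad r>0.
\]

\begin{thm}\label{main}
$(1)$ $\gap(\E_Q)\ge\gap(\E_R)\ge\varrho_0\gap(\E_Q)$. In particular, if $l_n:=q_{n,n+1}>0$ for all $n$ and $q_{nm}=0$ for $m>n+1$, then $\gap(\E_R)>0$ if and only if
\begin{equation}\label{hardy}
\sup_{n\ge0}\varrho([n+1,\infty))\sum_{j=0}^n\frac1{\varrho_jl_j}<\infty.
\end{equation}

$(2)$ A weak Poincar\'e inequality for $\E_R$ implies one for $\E_Q$ with the same rate. One for $\E_Q$ with rate $\alpha_Q$ implies one for $\E_R$ with rate $\alpha_R(r)=\varrho_0^{-1}\alpha_Q(\varrho_0r/4)$.

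$(3)$ When $\mu^{(1)}$ has infinite support, $\E_R$ satisfies no super Poincar\'e inequality.
\end{thm}

\begin{proof}
The passage from $\E_R$ to $\E_Q$ in (1) and (2) is (a). For the other direction, keep only the terms with $n=0$ in
$\Var_\varrho(f)=\sum_{n<m}\varrho_n\varrho_m(f(m)-f(n))^2$.
Since $F_X(0)=F(0)$ is not random, this gives
\begin{equation}\label{key}
\EE\Var_\varrho(F_X)\ \ge\ \varrho_0\,\pi\big((F-F(0))^2\big)\ \ge\ \varrho_0\Var_\pi(F).
\end{equation}

(1) By \eqref{rep} and \eqref{key},
\[
\E_R(F)=\EE\,\E_Q(F_X)\ge\gap(\E_Q)\,\EE\Var_\varrho(F_X)\ge\varrho_0\gap(\E_Q)\Var_\pi(F).
\]
For a birth-death chain, $\gap(\E_Q)>0$ is equivalent to \eqref{hardy} by \cite{M}.

(2) Apply the inequality for $\E_Q$ to $F_X-\varrho(F_X)$, which is bounded by $2\|F\|_\infty$. By \eqref{key} and \eqref{rep},
\[
\varrho_0\Var_\pi(F)\le\alpha_Q(s)\E_R(F)+4s\|F\|_\infty^2,\qquad s>0.
\]
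Take $s=\varrho_0r/4$.

(3) Suppose that the inequality holds with rate $\beta$. By (b) with $n=1$ and $h=1_A$, we get $1\le rq_1+\beta(r)\varrho_1\mu^{(1)}(A)$ whenever $\mu^{(1)}(A)>0$. Among disjoint neighbourhoods of $k$ points of the support, one has measure in $(0,1/k]$. Thus $1\le rq_1$ for all $r>0$, which is absurd.
\end{proof}

\paragraph{Remark 3.1.}
Assertions (1) and (2) remain true for $\E$ in place of $\E_R$, by (a) and $\E\ge\E_R$.

\section{Stronger inequalities for the reaction-diffusion form}

By \eqref{rep}, $\pi$ is an image of the product of $\varrho$ and the law of $X$. The particle number is therefore just one more independent coordinate, and we may use the classical sub-additivity of entropies \cite{LO,C}. We include its standard proof. Let $\Phi(t)=t\log t$, or $\Phi(t)=t^a$ with $1<a\le2$, and put $H_P(Z):=P(\Phi(Z))-\Phi(P(Z))$. In the first case we write $\Ent_P$ for $H_P$.

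\begin{lem}
If $P=P_1\times\dots\times P_k$ and $Z\ge0$ is bounded and measurable, then $H_P(Z)\le\sum_iP(H_{P_i}(Z))$, where $H_{P_i}$ acts on the $i$-th variable.
\end{lem}

\begin{proof}
By induction we may take $k=2$, and by passing to $Z+\varepsilon$ we may assume $\inf Z>0$. The function
\[
D(u,v):=\Phi(u)-\Phi(v)-\Phi'(v)(u-v)=\int_0^1(1-s)(u-v)^2\Phi''(v+s(u-v))\,ds
\]
is convex on $(0,\infty)^2$, because $1/\Phi''$ is positive and concave, while $y^2/z$ is jointly convex and nonincreasing in $z>0$. Since $H_{P_2}(Z)=P_2(D(Z,P_2Z))$, Jensen's inequality for $P_1$ gives $H_{P_2}(P_1Z)\le P(H_{P_2}(Z))$. Finally, $H_P(Z)=P(H_{P_1}(Z))+H_{P_2}(P_1Z)$.
\end{proof}

For bounded $G\ge0$ on $\Gamma_0$, the Lemma applied to $(n,X)\mapsto G_X(n)$ reads
\begin{equation}\label{sub}
H_\pi(G)\le\EE H_\varrho(G_X)+\sum_n\varrho_nH_{\mu^{(n)}}(G^{(n)}).
\end{equation}
It is enough to prove the inequalities for $\E$ in the next two theorems for bounded $F$. Indeed, truncation at $\pm k$ does not increase $\E(F)$, and the other terms converge as $k\to\infty$ by monotone convergence.

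For a positive function $\phi$ on $[1,2)$, let $\lambda_\phi(\mathscr A)$ be the largest $\lambda$ such that
\[
\lambda\big(P(f^2)-P(|f|^p)^{2/p}\big)\le\phi(p)\mathscr A(f),\qquad p\in[1,2).
\]

\begin{thm}
$\lambda_\phi(\E_Q)\ge\lambda_\phi(\E)\ge\lambda_\phi(\E_Q)\wedge\inf_{n\ge1}\lambda_\phi(\E_0^{(n)})$.
\end{thm}

\begin{proof}
The first bound is (a). Let $\lambda$ be the right-hand side of the second. With $\Phi(t)=t^{2/p}$, \eqref{sub} and \eqref{rep} give
$\lambda H_\pi(|F|^p)\le\phi(p)\big(\EE\,\E_Q(F_X)+\E_0(F)\big)=\phi(p)\E(F)$.
\end{proof}

We call the particles \emph{independent} if $\mu^{(n)}=\nu^n$ with $\nu:=\mu^{(1)}$, and $\E_0^{(n)}(h)$ is the sum over $i\le n$ of the $\E_0^{(1)}$-energy of $h$ in the $i$-th variable, integrated over the other variables. Let $\LS(a,b)$ denote the log-Sobolev inequality
\[
\Ent_P(f^2)\le a\mathscr A(f)+bP(f^2).
\]
Here $b\ge0$ necessarily, as $f=1$ shows.

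\begin{thm}\label{ls}
Let the particles be independent.

$(1)$ Suppose that $M:=\sum_n\varrho_ne^{\delta n}<\infty$ for some $\delta>0$, that $\E_0^{(1)}$ satisfies $\LS(a_1,b_1)$, and that $\E_Q$ satisfies $\LS(a_Q,b_Q)$. With $\kappa:=1+b_1/\delta$, the form $\E$ satisfies
\[
\LS\big(a_1\vee\kappa a_Q,\ \kappa b_Q+\delta^{-1}b_1\log M\big).
\]

$(2)$ If $\E$ satisfies $\LS(a,b)$, then so does $\E_Q$, and $\E_0^{(1)}$ satisfies $\LS(a,b_1)$ with $b_1=\inf_{n\ge1}n^{-1}(\log\varrho_n+aq_n+b)$.
\end{thm}

\begin{proof}
(1) Let $\pi(F^2)=1$. By the Lemma, $\E_0^{(n)}$ satisfies $\LS(a_1,nb_1)$ on bounded functions. So \eqref{sub} yields
\[
\Ent_\pi(F^2)\le\EE\Ent_\varrho(F_X^2)+a_1\E_0(F)+b_1\EE\sum_nn\varrho_nF_X(n)^2 .
\]
Jensen's inequality gives $\delta\sum_nn\varrho_nf(n)^2\le\Ent_\varrho(f^2)+\varrho(f^2)\log M$. Hence
\[
\Ent_\pi(F^2)\le\kappa\,\EE\Ent_\varrho(F_X^2)+a_1\E_0(F)+\delta^{-1}b_1\log M,
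\]
and $\EE\Ent_\varrho(F_X^2)\le a_Q\E_R(F)+b_Q$ by \eqref{rep}.

(2) For $\E_Q$ use (a). Next use (b) with $h(x)=f(x_1)\cdots f(x_n)$, where $\nu(f^2)=1$. After division by $\varrho_n$, $\LS(a,b)$ becomes
\[
n\Ent_\nu(f^2)-\log\varrho_n\le a\big(n\E_0^{(1)}(f)+q_n\big)+b.\qedhere
\]
\end{proof}

Since $\log M\le M/e$, part (1) contains the bound of \cite[Theorem 4.2]{RW}. The super log-Sobolev inequality with rate $\beta$ means $\LS(r,\beta(r))$ for all $r>0$. Taking $a_1=r$ and $a_Q=r/\kappa$ in (1), and $a=r$ in (2), we obtain the following.

\begin{cor}
Let the particles be independent and $M<\infty$. Super log-Sobolev inequalities for $\E_0^{(1)}$ and $\E_Q$, with rates $\beta_1$ and $\beta_Q$, imply one for $\E$ with rate
\[
\beta(r)=\kappa(r)\beta_Q\big(r/\kappa(r)\big)+\delta^{-1}\beta_1(r)\log M,\qquad \kappa(r):=1+\beta_1(r)/\delta .
\]
Conversely, one for $\E$ with rate $\beta$ implies one for $\E_Q$ with rate $\beta$, and one for $\E_0^{(1)}$ with rate $\inf_{n\ge1}n^{-1}(\log\varrho_n+rq_n+\beta(r))$.
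\end{cor}

In the arXiv version of \cite[Corollary 4.3]{RW}, the factor $r$ in the argument of $\beta_Q$ is missing, apparently by a misprint.

We turn to the super Poincar\'e inequality. Part (2) below is the last corollary of \cite[Section 4]{RW}, with its spectral gap assumption removed.

\begin{thm}
$(1)$ $\E$ satisfies a super Poincar\'e inequality if and only if $\E_Q$ satisfies one and each $\E_0^{(n)}$ satisfies one on symmetric functions.

$(2)$ For independent particles, this happens if and only if $\E_Q$ and $\E_0^{(1)}$ satisfy super Poincar\'e inequalities.
\end{thm}

\begin{proof}
(1) If $\E$ has rate $\beta$, then so does $\E_Q$ by (a), and (b) gives
\[
(1-rq_n)\mu^{(n)}(h^2)\le r\E_0^{(n)}(h)+\varrho_n\beta(r)\mu^{(n)}(|h|)^2
\]
for symmetric $h$. This proves necessity, since only small $r$ matter.

Conversely, let $\beta_Q$ and $\beta_n$ be rates for $\E_Q$ and $\E_0^{(n)}$, with $\beta_0:=1$. Fix $r>0$, put $b:=\beta_Q(r/2)$, and choose $N$ with $4b\,\varrho((N,\infty))\le1$. Splitting the sum at $N$ and using the Cauchy-Schwarz inequality, we have
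$\varrho(|f|)^2\le2\varrho(f^21_{[0,N]})+\varrho(f^2)/(2b)$.
The inequality for $\E_Q$ at $r/2$ therefore implies $\varrho(f^2)\le r\E_Q(f)+4b\,\varrho(f^21_{[0,N]})$. Take $f=F_X$ and average:
\[
\pi(F^2)\le r\E_R(F)+4b\sum_{n\le N}\varrho_n\mu^{(n)}\big((F^{(n)})^2\big).
\]
Now apply the inequality for $\E_0^{(n)}$ at $r/(4b)$ to each term, and use $\varrho_n\mu^{(n)}(|F^{(n)}|)\le\pi(|F|)$. This shows that $\E$ has rate
$\beta(r)=4b\sum_{n\le N}\varrho_n^{-1}\beta_n(r/(4b))$.

(2) It remains to check that the inequality passes to finite products (compare \cite[Proposition 2.2]{WZ} for polynomial rates). Suppose that $\E_0^{(1)}$ and $\E_0^{(n-1)}$ have rates $\beta_1$ and $\beta_{n-1}$ on their whole domains. Put $P:=\nu^{n-1}$. For $h$ on $E^{n-1}\times E$, let $u(y):=\E_0^{(n-1)}(h(\cdot,y))$ and $v(x):=\E_0^{(1)}(h(x,\cdot))$, so that $\E_0^{(n)}(h)=\nu(u)+P(v)$. With $c:=\beta_{n-1}(r)$,
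\[
\nu^n(h^2)\le r\nu(u)+c\,\nu\big((P|h|)^2\big).
\]
By Minkowski's integral inequality and the inequality for $\E_0^{(1)}$,
\[
\nu\big((P|h|)^2\big)^{1/2}\le P\big(\nu(h^2)^{1/2}\big)\le\sqrt{sP(v)}+\sqrt{\beta_1(s)}\,\nu^n(|h|),\qquad s>0.
\]
The choice $s=r/(2c)$ shows that $\E_0^{(n)}$ has rate $2c\beta_1(r/(2c))$. Induction on $n$ completes the proof.
\end{proof}

\section{Examples}

The two examples below concern the constant and the hypothesis of Theorem \ref{main}. Neither is used in the proofs.

\paragraph{Example 5.1. (the factor $\varrho_0$ is optimal)}
Given any $\varrho$, let $q_{nm}=\varrho_m$ for $n\ne m$. Then $\E_Q=\Var_\varrho$ and $\gap(\E_Q)=1$. Let $E=\{-1,1\}$, and let $X_1=X_2=\cdots$ be one fair random sign. If $F(\gamma)$ is the mean position of the particles and $F(0)=0$, then $F_X=X_11_{[1,\infty)}$. Hence $\Var_\pi(F)=1-\varrho_0$ and $\E_R(F)=\varrho_0(1-\varrho_0)$. Together with Theorem \ref{main}, this gives $\gap(\E_R)=\varrho_0\gap(\E_Q)$.

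\paragraph{Example 5.2. (equivalence of marginals is not enough)}
Let $q_{n,n+1}=1$ and $q_{n+1,n}=2$, with no other jumps. Then $\varrho_n=2^{-n-1}$, and $\gap(\E_Q)>0$ by \eqref{hardy}. Let $E=\{a,b\}$ and $\mu^{(n)}=(\nu_n)^n$, where the probability measure $\nu_n$ gives mass $1/(n+1)$ to $b$ for even $n$, and to $a$ for odd $n$. All these measures have full support, so each is equivalent to the marginals of the later ones, but \eqref{dis} fails. Define $\E_R$ by \eqref{ER}.

For even $n\ge2$, let $F$ be the indicator of $\{(n-1)\delta_a,\,n\delta_a\}$. Only the pairs $(n-2,n-1)$, $(n-1,n)$ and $(n,n+1)$ contribute to \eqref{ER}, and
\[
\E_R(F)\le\varrho_{n-2}\nu_{n-1}(a)+\varrho_{n-1}\nu_n(b)+\varrho_n\nu_{n+1}(a)\le7\varrho_n/n .
\]
On the other hand, $\varrho_n/e\le\pi(F)\le1/2$, so $\Var_\pi(F)\ge\varrho_n/(2e)$. Letting $n\to\infty$ we find $\gap(\E_R)=0$.

\end{document}
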